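\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BD}{\mathbb{D}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FI}{\mathfrak{I}}
\newcommand{\FJ}{\mathfrak{J}}
\newcommand{\ch}{\mathrm{ch}}
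\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\RHom}{R\mathcal{H}\kern -1pt\mathit{om}}
\newcommand{\mr}{\mathsf{MR}}
\newcommand{\gmr}{\mathsf{GMR}}
\newcommand{\br}{\mathsf{BR}}
\newcommand{\hr}{\mathsf{HR}}
\newcommand{\geo}{\mathsf{Geom}}

\begin{document}

\title[Hilbert schemes and the missing relations]{Hilbert schemes and the missing relations on the moduli of one-dimensional sheaves on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moduli of sheaves, tautological relations, Mumford relations, Hilbert schemes of points.}

\begin{abstract}
Kononov, Lim, Moreira and Pi introduced an inductively defined set of geometric relations in the cohomology of the moduli spaces $M_{d,\chi}$ of one-dimensional sheaves on $\BP^2$. They found these relations to be complete for $d\leq 4$ and for $M_{5,2}$, while three relations of unknown origin are missing for $M_{5,1}$. We prove that $M_{5,1}$ is the typical case: in each degree $d$, the geometric relations are incomplete for all coprime moduli spaces, with at most one exception up to the standard symmetries.

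The relations responsible for this come from Hilbert schemes of points, and we bound their number from below by G\"ottsche's series. For $M_{5,1}$ the bound is attained. This gives closed formulas for the three missing relations, and shows that they are also produced by $M_{5,2}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview and main results.}
Let $\FM_{d,\chi}$ be the moduli stack of semistable one-dimensional sheaves of degree $d$ and Euler characteristic $\chi$ on the complex projective plane. Its rational cohomology is the quotient of a polynomial ring of descendents by an ideal $\FI_{d,\chi}$ of tautological relations. For coprime $d$ and $\chi$, the moduli space $M_{d,\chi}$ is smooth and projective, and we write $I_{d,\chi}$ for its ideal of relations.

Kononov, Lim, Moreira and Pi \cite{KLMP} constructed three families of elements of $\FI_{d,\chi}$: Mumford relations, base relations, and generalized Mumford relations. The last family involves an auxiliary stack $\FM_{d',\chi'}$ which precedes $\FM_{d,\chi}$ in a suitable order; for coprime $(d,\chi)$ this means $d'<d$. The three families are called the \emph{geometric relations}. If they were always complete, that is, if they generated $\FI_{d,\chi}$, they would compute all the cohomology rings by induction.

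The main theorem of \cite{KLMP}, Theorem 0.2 there, treats the stacks with $d\leq 4$ and the two smooth moduli spaces of degree $5$. The geometric relations are complete in all these cases but one. For $M_{5,1}$ three relations are missing, and they are recovered only through Poincar\'e duality. The authors ask whether completeness holds for general $(d,\chi)$, where the three relations come from, and whether they can be obtained from $M_{5,2}$ \cite[Question 0.8, Section 0.5 (i), Remark 2.12]{KLMP}. We answer the last two questions, and we answer the first for all coprime moduli spaces but one in each degree.

\medskip

Throughout, the \emph{degree} of a cohomology class is half of its cohomological degree. We set
\[
b=\frac{d(d+3)}{2},\qquad g=\frac{(d-1)(d-2)}{2},\qquad
\ell=\min_{k\in\BZ}\,\bigl|\chi-(1-g+kd)\bigr|.
\]
Thus $\ell\in[0,d/2]$ is the distance from $\chi$ to the Euler characteristics of the sheaves $\CO_C(k)$ on a curve $C$ of degree $d$. Let $\FI^{\leq e}_{d,\chi}$ be the ideal generated by the Mumford relations, the base relations, and the generalized Mumford relations with $d'\leq e$.

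\begin{thm}\label{thm: main}
The ideal $\FI_{d,\chi}$ contains a relation of degree $b-1-\ell$ which does not lie in
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\FI^{\leq d-1}_{d,\chi}$, if $2\ell\leq d-3$;
\item $\FI^{\leq d-2}_{d,\chi}$, if $d\geq 5$ and $\chi$ is arbitrary.
\end{enumerate}
\end{thm}

Call a coprime pair $(d,\chi)$ \emph{exceptional} if $d$ is even and $\chi\equiv\pm1 \pmod d$, or if $d$ is odd and $2\chi\equiv\pm 1\pmod d$. Up to the symmetries $\chi\mapsto \chi+d$ and $\chi\mapsto-\chi$, there is exactly one exceptional pair in each degree.

\begin{cor}\label{cor: coprime}
If $(d,\chi)$ is coprime and not exceptional, the geometric relations are incomplete for $\FM_{d,\chi}$ and for $M_{d,\chi}$.
\end{cor}

For $d\leq 5$, the exceptional pairs are precisely the coprime pairs for which completeness was found in \cite{KLMP}. So the corollary is sharp in this range.

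\medskip

The relations in Theorem \ref{thm: main} are explicit. They belong to an ideal $\FI^{\hr}_{d,\chi}$ of \emph{Hilbert scheme relations}, defined in Section \ref{sec: HR}, and we can count them. Let $h_a(q)$ be the Poincar\'e polynomial of the Hilbert scheme $\Hilb^a$ of $a$ points on $\BP^2$. By \cite{Go},
\[
\sum_{a\geq 0}h_a(q)x^a=\prod_{n\geq 1}\frac{1}{(1-q^{n-1}x^n)(1-q^nx^n)(1-q^{n+1}x^n)}.
\]
Define
\[
\Theta_{d,\chi}(q)=\sum_{1\leq a<d/2-\ell}q^{\,b+1-\ell-2a}\,h_a(q)\,h_{a+\ell}(q).
\]

\begin{thm}\label{thm: count}
Let $d\geq 3$ and $m\leq b+1-\max(\ell,1)$. Then
\[
\dim\Bigl(\bigl(\FI^{\leq d-1}_{d,\chi}+\FI^{\hr}_{d,\chi}\bigr)\big/\FI^{\leq d-1}_{d,\chi}\Bigr)_m\ \geq\ [q^m]\,\frac{\Theta_{d,\chi}(q)}{(1-q)^2}.
\]
If $(d,\chi)$ is coprime, the corresponding ideals for the moduli space satisfy
\[
\dim\Bigl(\bigl(I^{\geo}_{d,\chi}+I^{\hr}_{d,\chi}\bigr)\big/I^{\geo}_{d,\chi}\Bigr)_m\ \geq\ [q^m]\,\frac{\Theta_{d,\chi}(q)}{1-q}.
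\]
\end{thm}

For $M_{5,1}$ the last series is $q^{18}+4q^{19}+10q^{20}+\cdots$. These three coefficients are exactly the defects computed in \cite[Section 5.2.5]{KLMP}, which leads to a complete presentation.

\begin{thm}\label{thm: M51}
Let $\CF$ be the universal sheaf on $\FM_{5,1}\times\BP^2$, let $p$ be the projection to $\FM_{5,1}$, and consider the rank $19$ class $\CV=\CF(-1)-p^*Rp_*\CF(-4)$. The ideal $\FI_{5,1}$ is generated by the geometric relations together with either of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the three relations given by the descendent expressions of
\[
p_*\,c_{20}(\CV),\qquad p_*\bigl(H\cdot c_{20}(\CV)\bigr),\qquad p_*\,c_{21}(\CV);
\]
\item the generalized Mumford relations from $\FM_{5,-13}\cong\FM_{5,2}$.
\end{enumerate}
The same holds for the ideal $I_{5,1}$ of the moduli space.
\end{thm}

Combined with the cases settled in \cite{KLMP}, this removes the use of Poincar\'e duality from the statement of their main theorem.

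\begin{cor}
The geometric relations and the Hilbert scheme relations form a complete set for all $\FM_{d,\chi}$ with $d\leq 4$ and for all smooth $M_{5,\chi}$.
\end{cor}

\begin{rmk} We add some comments on these statements.
\begin{enumerate}[label=(\roman*)]
\item The defect is large. Put $s=\lfloor (d-1)/2\rfloor-\ell$ and assume $s\geq 1$. The term $a=s$ of $\Theta_{d,\chi}$ shows that at least $h_s(1)-1$ linearly independent relations are missing in degree $b-\ell$. Here $h_s(1)$ counts triples of partitions of total size $s$, so it grows faster than any polynomial in $s$.

\item For non-coprime pairs, the geometric relations of \cite{KLMP} include some auxiliary stacks with $d'=d$. Theorem \ref{thm: main} (i) shows that these cannot be dropped when $2\ell\leq d-3$. This explains why $M_{3,1}$ and $M_{3,2}$ were needed there to compute $H^*(\FM_{3,0})$.

\item The $P=C$ conjecture, for which a proof is given in \cite{PC}, implies the vanishing of certain tautological monomials \cite[Section 6.1]{KLMP}. They all have degree larger than $b$, so Theorem \ref{thm: main} remains true if they are added to the geometric relations.
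\end{enumerate}
\end{rmk}

\subsection{Mumford relations and test complexes.}
For stable bundles on a curve, the completeness of Mumford's relations in rank two is due to Kirwan \cite{Ki}. Earl and Kirwan \cite{EK} showed that relations built from bundles of smaller rank are complete in general. Such relations were first used for $M_{d,\chi}$ by Pi and Shen \cite{PS}. Later work has concentrated on degrees linear in $d$: Guo and Wu \cite{GW} and Wang and Yang \cite{WY} computed the Betti numbers in such ranges, and Moreira's appendix to \cite{GW} interprets them through generalized Mumford relations. Theorem \ref{thm: main} shows that the analogy with curves breaks down by degree roughly $d^2/2$.

The reason is that auxiliary sheaves of smaller degree cannot distinguish a semistable sheaf from certain complexes with the same Chern character. After twisting, these complexes are
\begin{equation}\label{eq: complex intro}
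I_Z\ \oplus\ I_W^\vee(-d)[1],
\end{equation}
where $Z,W\subset\BP^2$ are subschemes of length less than $d/2$. Their moduli stack carries a realization of the descendent algebra. We show that this realization kills all generalized Mumford relations with $d'<d$, and all other geometric relations of degree at most $b-\ell$. On the other hand, the groups $\Ext^1(F,I_Z)$ form a vector bundle on $\FM_{d,\chi}\times\Hilb^a$. This gives true relations, which are realized on the complexes \eqref{eq: complex intro} as multiples of a non-zero Euler class.

The two summands in \eqref{eq: complex intro} are known to define the largest Bridgeland walls for one-dimensional sheaves; see Woolf \cite{Wo}, Bertram--Martinez--Wang \cite{BMW} and Choi--Chung \cite{CC}. This motivated the construction, although no stability conditions enter the proofs. Restricting relations to split objects, where they become multiples of an Euler class, is the method of \cite{Ki,EK}. We also use the expression of the diagonal as a Chern class, due to Ellingsrud--Str{\o}mme \cite{ES} and Beauville \cite{Be}.

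\subsection{Further directions.}
Our method bounds the defect from below. We have no upper bound beyond $d=5$, where we rely on the computer calculation of \cite{KLMP}. In particular, the following questions are not settled here.
\begin{enumerate}[label=(\roman*)]
\item Are the geometric relations complete for the exceptional pairs, and for the non-coprime pairs? Do they always become complete after adding the Hilbert scheme relations? We expect positive answers.
\item For coprime $(d,\chi)$ with $d\geq 6$, is the quotient by the geometric relations one-dimensional in degree $d^2+1$? If so, they would still determine the ring through Poincar\'e duality.
\end{enumerate}

\subsection{Notations and conventions}
Cohomology has rational coefficients, and $H$ is the class of a line. The letter $p$ denotes any projection with fiber $\BP^2$, and pull-backs are mostly omitted. Duals and tensor products of $K$-theory classes are derived. We write $|Z|$ for the length of a finite scheme. For a $K$-theory class $\CV$ of rank $r$ we set
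\[
c(\CV;z)=\sum_{j\geq 0}c_j(\CV)z^{r-j}.
\]
This Laurent series in $z^{-1}$ is multiplicative in $\CV$, and $c(\CV\otimes L;z)=c(\CV;z+c_1(L))$ for a line bundle $L$. Its \emph{polar coefficients}, those of $z^{-1},z^{-2},\dots$, are the Chern classes beyond the rank.

\section{Descendents and geometric relations}

We recall the definitions of \cite[Sections 1 and 2]{KLMP}, in a form that applies to families of complexes.

\subsection{Realizations.}
Fix $\alpha=(d,\chi)$ and put $\mu=\chi/d$. The descendent algebra $\BD_\alpha$ is the polynomial ring on the symbols $\ch_i(H^j)$ of degree $i$, where $i\geq 1$ and $j=0,1,2$. Let $T$ be a smooth variety or quotient stack, and let $\CX\in K^0(T\times\BP^2)$ have, on each fiber, the Chern character of a sheaf of type $\alpha$. We obtain a homomorphism
\[
\xi_\CX\colon\BD_\alpha\to H^*(T),\qquad \ch_i(H^j)\mapsto p_*\bigl(\ch_{i+2-j}(\CX)\cdot H^j\bigr).
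\]
Its image is the subring generated by the K\"unneth components of $\ch(\CX)$. For the universal sheaf $\CF$ on $\FM_{d,\chi}\times\BP^2$ it is surjective \cite[Theorem 1.3]{KLMP}, with kernel $\FI_{d,\chi}$.

Given a second family $\CE\in K^0(S\times\BP^2)$, set
\[
\langle\CX,\CE\rangle=-\RHom_p(\CX,\CE)\in K^0(T\times S),
\]
and let $r$ be its rank. By Grothendieck--Riemann--Roch, there are universal classes $C_j\in\BD_\alpha\otimes H^*(S)$ whose realization under any $\xi_\CX$ is $c_j\langle\CX,\CE\rangle$. We denote by $\FJ(\CE)\subset\BD_\alpha$ the ideal generated by the slant products $\int_AC_j$ with $j>r$ and $A\in H_*(S)$. Two properties are immediate. First, $\xi_\CX(\FJ(\CE))=0$ if $\langle\CX,\CE\rangle$ is the class of a vector bundle. Second, $\FJ(\CE')\subset\FJ(\CE)$ if $\CE'$ is pulled back from $\CE$.

\subsection{Geometric relations.}
For a semistable sheaf $F$ of slope $\nu$, the dual $F^D=\mathcal{E}\mathit{xt}^1(F,\omega_{\BP^2})$ is semistable of slope $-\nu$, and this duality works in families \cite{Ma}. In $K$-theory we have $F^D=-F^\vee(-3)$. The geometric relations are the following.
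\begin{enumerate}
\item[($\mr$)] The descendent expressions of $c_j(Rp_*\CF(k))$ for $j>\chi+kd\geq g$, and of $c_j(Rp_*\CF^D(k))$ for $j>-\chi+kd\geq g$.
\item[($\br$)] The products of $b+1$ symbols of the form $\ch_i(H^2)$. They have degree at least $b+1$.
\item[($\gmr$)] The ideals $\FI_\alpha^{\gmr,\alpha'}=\FJ(\CF')$, where $\CF'$ is the universal sheaf of type $\alpha'=(d',\chi')$ and
\begin{equation}\label{eq: window}
\mu-3<\chi'/d'<\mu.
\end{equation}
\end{enumerate}
The ideal $\FI^\geo_{d,\chi}$ is generated by $\mr$, $\br$, and those $\gmr$ for which either $d'<d$, or $d'=d$ and $\gcd(d,\chi')<\gcd(d,\chi)$. In particular, $\FI^\geo_{d,\chi}=\FI^{\leq d-1}_{d,\chi}$ in the coprime case.

All these definitions are compatible with twisting by $\CO(1)$. In Sections \ref{sec: HR}--\ref{sec: M51} we therefore assume that $d\geq 3$ and
\begin{equation}\label{eq: normalization}
\chi=1-g+\varepsilon,\qquad |\varepsilon|=\ell\leq \frac d2,\qquad\text{so that}\quad \mu=\frac{3-d}{2}+\frac{\varepsilon}{d}.
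\end{equation}

\subsection{From stacks to spaces.}
Let $(d,\chi)$ be coprime, and let $u\in\BD_\alpha$ be the class denoted $c_1(1)$ in \cite{KLMP}. It is the sum of $\ch_1(H)$ and a multiple of $\ch_1(H^2)$. By \cite[Lemma 1.16]{KLMP}, we have $H^*(\FM_{d,\chi})\cong H^*(M_{d,\chi})[u]$, and $I_{d,\chi}$ is the image of $\FI_{d,\chi}$ in $\BD_\alpha/(u)$. For each decoration $\bullet$, the ideal $I^\bullet$ is defined as the image of $\FI^\bullet$.

\begin{lem}\label{lem: stack space}
A homogeneous ideal $\FJ\subset\FI_{d,\chi}$ equals $\FI_{d,\chi}$ if and only if its image in $\BD_\alpha/(u)$ equals $I_{d,\chi}$.
\end{lem}

\begin{proof}
Suppose that the images agree. As $u$ is not a zero divisor modulo $\FI_{d,\chi}$, we get $\FI_{d,\chi}=\FJ+u\,\FI_{d,\chi}$. Induction on the degree gives $\FI_{d,\chi}=\FJ$. The converse is clear.
\end{proof}

\section{Hilbert scheme relations}\label{sec: HR}

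Our vanishing results all rest on one estimate.

\begin{lem}\label{lem: hom}
Let $F$ be a semistable sheaf of degree $e$ and slope $\nu$, and let $Z\subset\BP^2$ be a finite subscheme. Assume that
\[
|Z\cap C|<n\Bigl(\frac{3-n}{2}-\nu\Bigr)
\]
for every curve $C$ of degree $n$ with $1\leq n\leq e$. Then $\Hom(I_Z,F)=\Ext^2(I_Z,F)=0$.
\end{lem}

\begin{proof}
The group $\Ext^2(I_Z,F)$ is dual to $\Hom(F,I_Z(-3))$, which is zero because $F$ is torsion. Suppose that there is a non-zero map $I_Z\to F$, with image $G$ of degree $n$ and kernel $K$. Then $1\leq n\leq e$, and $K^{\vee\vee}=I_C$ for a curve $C$ of degree $n$. The inclusion $K\subset I_Z\cap I_C$ has finite colength, so
\[
\chi(G)\geq\chi\bigl(I_Z/(I_Z\cap I_C)\bigr)=\chi(\CO_C)-|Z\cap C|=\frac{n(3-n)}{2}-|Z\cap C|>n\nu.
\]
This contradicts the semistability of $F$.
\end{proof}

Let $\CI_a$ be the universal ideal sheaf on $\Hilb^a\times\BP^2$.

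\begin{prop}\label{prop: HR}
For $0\leq a\leq d/2+1$, the class $\langle\CF,\CI_a\rangle$ is represented by a vector bundle of rank $b-\varepsilon$ on $\FM_{d,\chi}\times\Hilb^a$. Hence $\FJ(\CI_a)\subset\FI_{d,\chi}$.
\end{prop}

\begin{proof}
Let $F$ be semistable of type $\alpha$ and let $|Z|=a$. For $1\leq n\leq d$, the normalization \eqref{eq: normalization} gives
\[
n\Bigl(\frac{3-n}{2}-(\mu-3)\Bigr)\geq\frac{n(d-n+5)}{2}\geq\frac{d+4}{2}>a.
\]
So Lemma \ref{lem: hom} applies to $F(-3)$. By Serre duality, $\Ext^i(F,I_Z)=0$ for $i\neq 1$, and base change yields a vector bundle. Its rank is $-\chi(F(-3))=3d+g-1-\varepsilon=b-\varepsilon$.
\end{proof}

\begin{defn}
The ideal of \emph{Hilbert scheme relations} is
\[
\FI^\hr_{d,\chi}=\sum_{0\leq a\leq d/2+1}\FJ(\CI_a)\ \subset\ \FI_{d,\chi}.
\]
\end{defn}

Since $\dim\Hilb^a=2a$, the generators of $\FJ(\CI_a)$ start in degree $b+1-\varepsilon-2a$. For $a=0$ they are Mumford relations, and each additional point lowers the initial degree by two.

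\section{Realization on test complexes}\label{sec: test}

\subsection{The test complexes.}
Fix integers $0\leq a,a'\leq d-2$ with $a'-a=\varepsilon$, and set
\[
B_a=\Hilb^a\times\Hilb^{a'}\times B\BG_m\times B\BG_m.
\]
Write $\CI_Z,\CI_W$ for the two universal ideal sheaves and $L_1,L_2$ for the two universal line bundles. Put $z_i=c_1(L_i)$ and $t=z_1-z_2$, so that
\[
H^*(B_a)=H^*(\Hilb^a\times\Hilb^{a'})[z_1,z_2].
\]
The class
\[
\CX=\CI_Z\otimes L_1-\CI_W^\vee(-d)\otimes L_2\ \in K^0(B_a\times\BP^2)
\]
has fiberwise Chern character $1-e^{-dH}+(a'-a)H^2$, which is that of type $\alpha$. We denote its realization by
\[
\xi_a\colon\BD_\alpha\to H^*(B_a).
\]

The two summands of $\CX$ are exchanged by the involution $\CE^*=-\CE^\vee(-d)$. Indeed,
\[
\CX^*=\CI_W\otimes L_2^{-1}-\CI_Z^\vee(-d)\otimes L_1^{-1}
\]
is a class of the same form, with $(a,a',\varepsilon,z_1,z_2)$ replaced by $(a',a,-\varepsilon,-z_2,-z_1)$. The class $t$ is unchanged, and $\xi_\CX$ and $\xi_{\CX^*}$ have the same image. For a family $\CF'$ of semistable sheaves, Serre duality gives
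\begin{equation}\label{eq: symmetry}
\langle\CX,\CF'\rangle^\vee=\bigl\langle\CX^*,\CF'^D(-d)\bigr\rangle,
\end{equation}
and this identity holds separately for each summand of $\CX$. The slope of $\CX^*$ is $3-d-\mu$. Hence $\CF'$ satisfies \eqref{eq: window} for $\CX$ if and only if $\CF'^D(-d)$ satisfies it for $\CX^*$.

\subsection{Generalized Mumford relations.}

\begin{prop}\label{prop: GMR}
Let $U$ be either $\Hilb^a\times\Hilb^{a'}$ or one of its points. Assume that
\begin{equation}\label{eq: incidence}
|Z\cap C|\leq n\Bigl(\frac{d-n}{2}-\frac{\varepsilon}{d}\Bigr),\qquad
|W\cap C|\leq n\Bigl(\frac{d-n}{2}+\frac{\varepsilon}{d}\Bigr)
\end{equation}
for all $(Z,W)\in U$ and all curves $C$ of degree $n$ with $1\leq n\leq e$. Then every generalized Mumford relation with $d'\leq e$ is realized as zero on $U\times (B\BG_m)^2$.
\end{prop}

\begin{proof}
Let $\CF'$ be the universal sheaf of degree $d'\leq e$ and slope $\nu\in(\mu-3,\mu)$. The first bound in \eqref{eq: incidence} equals $n\bigl(\frac{3-n}{2}-\mu\bigr)$, and $\nu<\mu$. So $\langle\CI_Z,\CF'\rangle$ is a vector bundle over $U$ by Lemma \ref{lem: hom}. The same argument for $\CX^*$, with the second bound, shows that $\langle\CI_W,\CF'^D(-d)\rangle$ is a vector bundle. By \eqref{eq: symmetry}, its dual is $\langle-\CI_W^\vee(-d),\CF'\rangle$. Thus $\langle\CX,\CF'\rangle$ is a sum of two vector bundles.
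\end{proof}

We call the pair $(a,a')$ \emph{admissible} if $a'-a=\varepsilon$ and $0\leq a,a'<d/2$. Since $d\geq 3$, this implies $a,a'\leq d-2$.

\begin{cor}\label{cor: GMR}
If $(a,a')$ is admissible, then $\xi_a$ kills all generalized Mumford relations with $d'<d$.
\end{cor}

\begin{proof}
For $1\leq n\leq d-1$ we have
\[
a+\frac{n\varepsilon}{d}=\Bigl(1-\frac nd\Bigr)a+\frac nd\,a'\leq\frac{d-1}{2}\leq\frac{n(d-n)}{2}.
\]
This gives the first inequality in \eqref{eq: incidence}, and the second is symmetric.
\end{proof}

\subsection{Mumford and base relations.}
We use the standard vanishings
\begin{equation}\label{eq: regularity}
H^1(I_Z(k))=0\quad\text{for }k\geq |Z|-1,\qquad H^2(I_Z(k))=0\quad\text{for }k\geq -2.
\end{equation}

\begin{lem}\label{lem: pushforward}
The class $Rp_*\CX(k)$ is represented by a vector bundle for $k=d-1$ and $k=d-2$. The same holds for $k=d-3$ if $a'\geq 1$.
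\end{lem}

\begin{proof}
By Serre duality,
\[
Rp_*\CX(k)=Rp_*\CI_Z(k)\otimes L_1-\bigl(Rp_*\CI_W(d-k-3)\bigr)^\vee\otimes L_2.
\]
As $k\geq d-3\geq a-1$, the sheaf $I_Z(k)$ has only $H^0$. The twist $d-k-3$ is $-2$, $-1$ or $0$, and $W$ is non-empty in the last case. Hence $I_W(d-k-3)$ has only $H^1$.
\end{proof}

\begin{prop}\label{prop: MR}
The image under $\xi_a$ of the ideal generated by $\mr$ and $\br$ vanishes in degrees at most $b-\ell$. If $\ell\geq 1$, its part of degree $b+1-\ell$ is spanned by the image of a single Mumford relation, which does not depend on $a$.
\end{prop}

\begin{proof}
The rank of $Rp_*\CX(k)$ is $g-1+\varepsilon+(k-d+3)d$. It is at least $g$ only if $k\geq d-2$, or if $k=d-3$ and $\varepsilon\geq 1$; in the latter case $a'\geq 1$. By Lemma \ref{lem: pushforward}, the relations $c_j(Rp_*\CF(k))$ with $k\leq d-1$ are therefore killed by $\xi_a$. For $k=d$ the rank is $b+\varepsilon$. So among the remaining relations of this kind, one has degree $b+1+\varepsilon$ and the others have larger degree.

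Since $-\CX^\vee(-3)=\CX^*(d-3)$, the relations involving $\CF^D$ are handled by the same argument for $\CX^*$. Among those which may survive, one has degree $b+1-\varepsilon$ and the others have larger degree. The base relations have degree at least $b+1$. Both claims follow.
\end{proof}

\subsection{Hilbert scheme relations.}

\begin{prop}\label{prop: restriction}
Let $a\leq c\leq d+1-a'$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $c>a$, then $\xi_a(\FJ(\CI_c))=0$.
\item If $c=a$, then $\xi_a(\FJ(\CI_a))=e_a\cdot H^*(B_a)$, where $e_a$ is a class of degree $b+1-a-a'$ in $H^*(\Hilb^a\times\Hilb^{a'})[t]$ with leading term $t^{\,b+1-a-a'}$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $Z'$ for a point of $\Hilb^c$. On $B_a\times\Hilb^c$ we have
\[
\langle\CX,\CI_c\rangle=\CT\otimes L_1^{-1}+\CN\otimes L_2^{-1},\qquad
\CT=\langle\CI_Z,\CI_c\rangle,\quad \CN=Rp_*\bigl(\CI_W\otimes\CI_c(d)\bigr).
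\]
The ranks of $\CT$ and $\CN$ are $a+c-1$ and $b+1-a'-c$.

We first check that $\CN$ is a vector bundle. By \eqref{eq: regularity}, $I_W$ is $a'$-regular, so it has a resolution
\[
0\to\bigoplus_j\CO(-n_j)\to\bigoplus_i\CO(-m_i)\to I_W\to 0,\qquad m_i\leq a',\quad n_j\leq a'+1.
\]
The first map stays injective after tensoring with the torsion-free sheaf $I_{Z'}(d)$. Hence the derived tensor product of $I_W$ and $I_{Z'}(d)$ is a sheaf. We have $d-m_i\geq c-1$ and $d-n_j\geq -2$, so this sheaf has no higher cohomology by \eqref{eq: regularity}.

Next, $\Ext^2(I_Z,I_{Z'})=\Hom(I_{Z'},I_Z(-3))^\vee=0$. The space $\Hom(I_Z,I_{Z'})$ is one-dimensional if $Z'\subset Z$, and zero otherwise. If $c>a$, it follows that $\CT$ is a vector bundle, and (i) holds.

\smallskip

Assume now that $c=a$. Represent $\RHom_p(\CI_Z,\CI_a)$ on $\Hilb^a\times\Hilb^a$ by a map of vector bundles $K^0\to K^1$, of ranks $r_0\geq 1$ and $r_1=r_0+2a-1$. Let $\pi\colon\BP(K^0)\to\Hilb^a\times\Hilb^a$ be the bundle of lines, with $\zeta=c_1(\CO(1))$. The induced section of $K^1(1)$ vanishes exactly on a copy of the diagonal $\Delta$, which has the expected dimension $2a$. On this copy, $\CO(-1)$ is trivialized by the identity of $I_Z$. From the formula
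\[
c_{2a+i}(\CT)=\pi_*\bigl(\zeta^i\,c_{r_1}(K^1(1))\bigr),\qquad i\geq 0,
\]
we get $c_{2a}(\CT)=\kappa[\Delta]$ with a multiplicity $\kappa>0$, and $c_j(\CT)=0$ for $j>2a$. In other words, $c(\CT;z)$ is the sum of a polynomial and $\kappa[\Delta]/z$.

Since $c(\CN;z-z_2)$ is a polynomial in $z$, the coefficient of $z^{-1-i}$ in
\[
c\bigl(\langle\CX,\CI_a\rangle;z\bigr)=c(\CT;z-z_1)\,c(\CN;z-z_2)
\]
equals $\kappa\,z_1^i\,[\Delta]\,c(\CN;t)$. Put $e_a=c(\CN|_\Delta;t)$. Taking the slant product with $D\cap[\Hilb^a]$, we see that the generators of $\FJ(\CI_a)$ are realized as
\begin{equation}\label{eq: generators}
\kappa\,z_1^i\,D\,e_a,\qquad i\geq 0,\quad D\in H^*(\Hilb^a).
\end{equation}

It remains to show that $\xi_a(\BD_\alpha)$, $H^*(\Hilb^a)$ and $z_1$ generate the ring $H^*(B_a)$. The subring they generate contains the K\"unneth components of $\ch(\CX)$ and of $\ch(\CI_Z\otimes L_1)$, hence those of $\ch(\CI_W^\vee(-d)\otimes L_2)$. As $c_1(\CI_W)=0$, it contains $z_2$, and therefore the K\"unneth components of $\ch(\CI_W)$. These generate $H^*(\Hilb^{a'})$ by \cite{ES}.
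\end{proof}

\section{Incompleteness of the geometric relations}

\subsection{Counting the missing relations.}

\begin{proof}[Proof of Theorem \ref{thm: count}]
We may assume $\Theta_{d,\chi}\neq 0$. Then the pair with $\min(a,a')=0$ is admissible, and the other admissible pairs correspond to the terms of $\Theta_{d,\chi}$. Consider
\[
\xi=(\xi_a)_a\colon\BD_\alpha\to\prod_{(a,a')\text{ admissible}}H^*(B_a).
\]
For an admissible $(a,a')$, let $\FJ_{\geq a}$ and $\FJ_{>a}$ be the sums of the ideals $\FJ(\CI_c)$ over the admissible pairs $(c,c')$ with $c\geq a$ and $c>a$, respectively. They are contained in $\FI^\hr_{d,\chi}$. By Proposition \ref{prop: restriction}, $\xi_a$ induces a surjection
\[
\xi(\FJ_{\geq a})\big/\xi(\FJ_{>a})\twoheadrightarrow e_a\cdot H^*(B_a).
\]
The class $e_a$ is monic in $t$, so it is not a zero divisor. Summing over $a$, we find
\begin{equation}\label{eq: lower bound}
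\dim\xi\bigl(\FI^\hr_{d,\chi}\bigr)_m\ \geq\ [q^m]\,\frac{q^{\,b+1-\ell}h_\ell(q)+\Theta_{d,\chi}(q)}{(1-q)^2}\qquad\text{for all }m.
\end{equation}

By Corollary \ref{cor: GMR} and Proposition \ref{prop: MR}, the space $\xi(\FI^{\leq d-1}_{d,\chi})_m$ is zero for $m\leq b-\ell$. If $\ell\geq 1$, it has dimension at most one for $m=b+1-\ell$. In both cases its dimension is bounded by the contribution of $q^{\,b+1-\ell}h_\ell(q)$ to \eqref{eq: lower bound}. Subtracting gives the first inequality of the theorem.

\smallskip

For the moduli space we work modulo $u$. From the definition of $\CX$, we have $\xi_a(\ch_1(H^2))=t$, and $\xi_a(\ch_1(H))$ is the sum of $dz_2$ and a class on $\Hilb^a\times\Hilb^{a'}$. So the relation $\xi_a(u)=0$ eliminates $z_2$, and $\xi_a$ descends to
\begin{equation}\label{eq: xi bar}
\overline\xi_a\colon\BD_\alpha/(u)\to H^*(B_a)/(\xi_a(u))=H^*(\Hilb^a\times\Hilb^{a'})[t].
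\end{equation}
The class $e_a$ is still monic in $t$. The argument above applies to the maps $\overline\xi_a$, with one factor $1-q$ fewer in the denominator.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}.}
If $2\ell\leq d-3$, the term $a=1$ occurs in $\Theta_{d,\chi}$ and starts with $q^{\,b-1-\ell}$. So (i) follows from Theorem \ref{thm: count}.

For (ii), let $d\geq 5$, which implies $\ell\leq d-3$. Take the pair with $a'-a=\varepsilon$ and $\{a,a'\}=\{1,\ell+1\}$. It need not be admissible, so we restrict to a single point $(Z,W)$. We choose $Z$ and $W$ reduced, each with no three collinear points, and check \eqref{eq: incidence} for $1\leq n\leq d-2$.

For the subscheme of length one, the relevant bound is
\[
n\Bigl(\frac{d-n}{2}-\frac{\ell}{d}\Bigr)\geq\frac{n(d-1-n)}{2}\geq\frac{d-2}{2}\geq 1.
\]
For the subscheme of length $\ell+1$, the bound is at least $n(d-n)/2$. When $n=1$ this is at least $2$, and a line contains at most two of the points. When $2\leq n\leq d-2$ it is at least $d-2\geq\ell+1$.

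By Propositions \ref{prop: GMR} and \ref{prop: MR}, the restriction of $\xi_a$ to $(Z,W)$ is a homomorphism $\BD_\alpha\to\BQ[z_1,z_2]$ which kills $\FI^{\leq d-2}_{d,\chi}$ in degrees at most $b-\ell$. On the other hand, $a\leq d/2+1$ and $a+a'=\ell+2\leq d+1$. By Propositions \ref{prop: HR} and \ref{prop: restriction} (ii), some element of $\FI_{d,\chi}$ of degree $b-1-\ell$ is sent to $t^{\,b-1-\ell}\neq 0$. This element does not lie in $\FI^{\leq d-2}_{d,\chi}$. \qed

\begin{proof}[Proof of Corollary \ref{cor: coprime}]
All coprime pairs with $d\leq 2$ are exceptional, so let $d\geq 3$. Modulo $d$, the integer $1-g=d(3-d)/2$ is congruent to $0$ for odd $d$ and to $d/2$ for even $d$. For odd $d$, the inequality $2\ell\leq d-3$ fails only if $\chi\equiv\pm(d-1)/2$. For even $d$, it fails only if $\chi\equiv 0$ or $\chi\equiv\pm 1$. Thus it holds for every coprime pair which is not exceptional. We conclude by Theorem \ref{thm: main} (i) and Lemma \ref{lem: stack space}.
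\end{proof}

\section{The moduli space \texorpdfstring{$M_{5,1}$}{M(5,1)}}\label{sec: M51}

\subsection{Auxiliary sheaves of the same degree.}
The test complexes, which are invisible to sheaves of smaller degree, are detected by suitable sheaves of degree $d$. We prove this for all $d$.

\begin{prop}\label{prop: same degree}
Let $(a,a')$ be admissible with $a,a'\geq 1$, and let $\alpha'$ be either $(d,\chi-a')$ or $(d,\chi+a-3d)$. Then $\xi_a(\FI_\alpha^{\gmr,\alpha'})$ contains $e\cdot H^*(B_a)$, for a class $e$ of degree $b+1-a-a'$ in $H^*(\Hilb^a\times\Hilb^{a'})[t]$ with leading term $t^{\,b+1-a-a'}$.
\end{prop}

\begin{proof}
Both types satisfy \eqref{eq: window}. If $F'$ has the second type, then $F'^D(-d)$ has Euler characteristic $1-g-a'$, which is the first type for $\CX^*$. By \eqref{eq: symmetry}, it suffices to treat $\alpha'=(d,\chi-a')=(d,1-g-a)$.

Let $S$ be the projective bundle of lines in $p_*\CI_a(d)$, a vector bundle of rank $b+1-a$ on $\Hilb^a$. It parametrizes pairs $Z'\subset C$ with $\deg C=d$. The cokernel $\CF'$ of $\CO(-d)\otimes\CO_S(-1)\to\CI_a$ is a flat family of sheaves $I_{Z'}/I_C\subset\CO_C$ of type $\alpha'$.

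These sheaves are stable. Indeed, a subsheaf of $\CO_C$ of degree $0<n<d$ is contained in a sheaf $\CO_{C_1}(n-d)$ with $\deg C_1=n$. Its slope is thus at most
\[
\frac{3-d}{2}-\frac{d-n}{2}<\frac{3-d}{2}-\frac ad,
\]
and the right hand side is the slope of $\alpha'$. It follows that $\FJ(\CF')\subset\FI_\alpha^{\gmr,\alpha'}$.

Put $\zeta=c_1(\CO_S(1))$. By Serre duality, $\RHom_p(\CX,\CO(-d))=(Rp_*\CX(d-3))^\vee$ in $K$-theory, so
\[
c\bigl(\langle\CX,\CF'\rangle;z\bigr)=c\bigl(\langle\CX,\CI_a\rangle;z\bigr)\cdot c\bigl((Rp_*\CX(d-3))^\vee;z-\zeta\bigr).
\]
By Lemma \ref{lem: pushforward}, the last factor is a monic polynomial in $z-\zeta$ of degree $r=g-1+\varepsilon$, and $r\leq b-a$. The classes $1,\zeta,\dots,\zeta^{b-a}$ form a basis of $H^*(S)$ over $H^*(\Hilb^a)$. In this basis, the coefficient of $\zeta^r$ in the product is $(-1)^r c(\langle\CX,\CI_a\rangle;z)$. Comparing polar coefficients gives $\xi_a(\FJ(\CF'))\supset\xi_a(\FJ(\CI_a))$, and Proposition \ref{prop: restriction} (ii) finishes the proof.
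\end{proof}

\subsection{Proof of Theorem \ref{thm: M51}.}
We use two results of the computation in \cite[Section 5.2.5]{KLMP}:
\begin{enumerate}[label=(\alph*)]
\item the Hilbert series of $I_{5,1}/I^\geo_{5,1}$ is $q^{18}+4q^{19}+10q^{20}+\cdots$;
\item the ideal $I_{5,1}$ is generated by $I^\geo_{5,1}$ and by elements of degrees $18$ and $19$.
\end{enumerate}
That computation takes place in a polynomial ring on finitely many generators. The other descendents are eliminated by generalized Mumford relations with $d'=1$, so (a) and (b) hold equally in $\BD_\alpha/(u)$.

Twisting by $\CO(-1)$ brings us to the normalization \eqref{eq: normalization}, with $\chi=-4$, $\varepsilon=\ell=1$ and $b=20$. The pair $(a,a')=(1,2)$ is admissible. Consider the map \eqref{eq: xi bar},
\[
\overline\xi_1\colon\BD_\alpha/(u)\to R=H^*(\BP^2\times\Hilb^2)[t].
\]
It kills the geometric relations in degrees at most $19$, by Corollary \ref{cor: GMR} and Proposition \ref{prop: MR}. If $e\in R$ has degree $18$ and leading term $t^{18}$, then $eR$ has Hilbert series
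\[
q^{18}\,\frac{(1+q+q^2)(1+2q+3q^2+2q^3+q^4)}{1-q}=q^{18}+4q^{19}+10q^{20}+\cdots.
\]
Let $J$ be a homogeneous ideal of tautological relations such that $\overline\xi_1(J)$ contains $eR$ in degrees $18$ and $19$. By (a), $I^\geo_{5,1}+J$ agrees with $I_{5,1}$ in these degrees. By (b), the two ideals are equal.

By Proposition \ref{prop: restriction} (ii), we may take for $J$ the ideal generated by the images of the generators of $\FJ(\CI_1)$ of degree at most $19$. Here $\Hilb^1=\BP^2$ and $\CI_1=\CO-\CO_\Delta$. In terms of the universal sheaf $\CF$ of type $(5,1)$, we have
\[
\langle\CF(-1),\CI_1\rangle=\CF(-1)^\vee-\bigl(Rp_*\CF(-4)\bigr)^\vee=\CV^\vee.
\]
The generators in question are, up to sign, $p_*c_{20}(\CV)$ in degree $18$, and $p_*(H\cdot c_{20}(\CV))$ and $p_*c_{21}(\CV)$ in degree $19$. This proves (i) for the moduli space.

By Proposition \ref{prop: same degree}, we may also take for $J$ the image of $\FI_\alpha^{\gmr,\alpha'}$ with $\alpha'=(5,-4+1-15)=(5,-18)$. Undoing the twist turns this type into $(5,-13)$, which proves (ii) for the moduli space. The statements for the stack follow from Lemma \ref{lem: stack space}. \qed

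\end{document}
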